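\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Eigenvalue bounds on tubes]{Eigenvalue bounds on tubes for Schr\"odinger operators with slowly decaying potentials}
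\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenin's extension of the Davies--Nath inequality bounds an eigenvalue $z$ of $-\Delta+V$ by the integral of $|V|^q$ over a ball of radius $1/\im\sqrt z$, for $d/2\le q\le(d+1)/2$. We show that the ball can be replaced by a parabolic tube of the same length, without any loss, if and only if $q<(d+1)/2$. At the endpoint the ball is needed only to an arbitrarily small power. This also sharpens Frank's bound for long-range potentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $z\in\C\setminus[0,\infty)$ be an eigenvalue of $-\Delta+V$ on $L^2(\R^d)$, with $V$ complex-valued, and put $E=\im\sqrt z>0$. For $d=1$, Abramov, Aslanyan and Davies \cite{AAD} proved that $|z|^{1/2}\le\frac12\|V\|_1$. Davies and Nath \cite{DN} found that only the part of $V$ in an interval of length about $1/E$ matters. For $d\ge2$ the corresponding results are due to Frank \cite{F1} and Cuenin \cite{C}. The latter states that
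\begin{align}\label{Cuenin}
|z|^{q-\frac d2}\le C_{d,q}\sup_{y\in\R^d}\int_{\R^d}|V(x)|^q\e^{-E|x-y|}\rd x
\end{align}
for $q>1$ with $d/2\le q\le q_c:=(d+1)/2$. By a covering argument, the supremum is comparable to
\begin{align*}
\cB_q(V,z):=\sup_{y\in\R^d}\int_{B(y,1/E)}|V|^q\rd x.
\end{align*}

In their disproof of the Laptev--Safronov conjecture, B\"ogli and Cuenin \cite{BC} showed that \eqref{Cuenin} is saturated for $q=q_c$ and false for $q>q_c$. Their potentials occupy only a thin part of the ball, namely a tube
\begin{align*}
T_z(y,\omega):=\{x:\ |(x-y)\cdot\omega|\le E^{-1},\ \dist(x,y+\R\omega)\le E^{-\frac12}|z|^{-\frac14}\}.
\end{align*}
We prove that, for every potential, it suffices to look at such tubes. Put
\begin{align*}
\cT_q(V,z):=\sup_{y\in\R^d,\ \omega\in S^{d-1}}\int_{T_z(y,\omega)}|V|^q\rd x.
\end{align*}

\begin{theorem}\label{thm sub}
Let $d\ge2$, $d/2\le q<(d+1)/2$, $q>1$ and $V\in L^q_{\rm loc}(\R^d)$. Then every eigenvalue $z\in\C\setminus[0,\infty)$ of $-\Delta+V$ satisfies
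\begin{align}\label{tube bound}
|z|^{q-\frac d2}\le C_{d,q}\,\cT_q(V,z).
\end{align}
\end{theorem}

\begin{theorem}\label{thm end}
Let $d\ge2$, $0<\theta\le1$ and $V\in L^{q_c}_{\rm loc}(\R^d)$. Then every eigenvalue $z\in\C\setminus[0,\infty)$ of $-\Delta+V$ satisfies
\begin{align}\label{end bound}
|z|^{\frac12}\le C_{d,\theta}\,\cT_{q_c}(V,z)^{1-\theta}\,\cB_{q_c}(V,z)^{\theta}.
\end{align}
\end{theorem}

\begin{theorem}\label{thm counter}
Let $d\ge2$. For arbitrarily large $R$ there is a bounded, compactly supported $V$ such that $z=(1+\I/R)^2$ is an eigenvalue of $-\Delta+V$ and
\begin{align*}
\cT_{q_c}(V,z)\le C_d(\log R)^{-\frac{d-1}2}.
\end{align*}
Thus \eqref{tube bound} fails for $q=q_c$, and \eqref{end bound} fails for $\theta=0$.
\end{theorem}

By an eigenvalue we mean that $(-\Delta+V)\psi=z\psi$ has a nonzero distributional solution $\psi\in H^1(\R^d)$. Since $E\le|z|^{1/2}$, we have
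\begin{align*}
(E/|z|^{\frac12})^{\frac{d-1}2}\,\cB_q\lesssim\cT_q\lesssim\cB_q ,
\end{align*}
and the left-hand alternative occurs when $|V|$ is evenly spread over the ball. So the first two theorems contain \eqref{Cuenin} in its whole range, and they can improve it by a power of $E/|z|^{1/2}$ near the positive axis; see Example \ref{ex lattice}. The size of the tubes in Theorem \ref{thm end} is optimal (Example \ref{ex Knapp}). We make no such claim for Theorem \ref{thm sub}. For $q>q_c$ we obtain a tube version of Frank's long-range bound \cite{F3} in Corollary \ref{cor long}. Whether $\theta=0$ is allowed there is left open. We show in Remark \ref{rem open} that this would imply Bourgain's conjectured subcritical Strichartz estimates on $\mathbb T^{d-1}$.

The closest earlier work, and our main tool, is a weighted Fourier extension estimate of Carbery, Iliopoulou and Wang \cite{CIW}, which rests on refined decoupling \cite{BD,GIOW}. It involves the same tubes and carries a loss $R^\eps$, which those authors note cannot be dropped at the exponent $q_c$. A direct application gives \eqref{tube bound} with an extra factor $(|z|^{1/2}/E)^\eps$. That factor blows up at the positive axis, so the resulting bound does not even imply Frank's inequality in \cite{F1}. Our task is to remove it. We do so by confining the use of decoupling to a range of scales that does not depend on $E$ (Lemmas \ref{lem sparse} and \ref{lem small}). This is in the spirit of the $\eps$-removal arguments on tori in \cite{B,KV}. The use of bilinear estimates in Lemma \ref{lem small} follows \cite{TVV} and the refined Stein--Tomas inequality of \cite{FLS}. Theorem \ref{thm counter} combines a construction from \cite{BC} with Bourgain's Gauss sum example \cite{B}.

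Refinements of Frank's bound in other directions concern Morrey--Campanato and Kerman--Sawyer norms \cite{F1,LS} and random potentials \cite{CM}. We do not pursue these.

\section{Proof of Theorem \ref{thm sub}}

Implicit constants may depend on $d,q,\theta,\eps$. Throughout, $W\geq 0$ and $p_c:=2q_c'=2(d+1)/(d-1)$. For $s\ge1$, an \emph{$s$-tube} is a set
\begin{align*}
T_s(y,\omega)=\{x:\ |(x-y)\cdot\omega|\le s,\ \dist(x,y+\R\omega)\le s^{\frac12}\},
\end{align*}
and $[W]_{q,s}$ is the supremum of $\|W\|_{L^q(T)}$ over all $s$-tubes $T$. It is nondecreasing in $s$.

We shall prove the Birman--Schwinger bound
\begin{align}\label{BS}
\|W^{\frac12}(-\Delta-z)^{-1}W^{\frac12}\|^q\lesssim|z|^{\frac d2-q}\,\cT_q(W,z)^{1-\theta}\cB_q(W,z)^\theta
\end{align}
in two cases: for $q$ as in Theorem \ref{thm sub} and $\theta=0$, and for $q=q_c$ and $0<\theta\le1$. This implies Theorems \ref{thm sub} and \ref{thm end}. Indeed, if the right side is finite for $W=|V|$, then $W^{1/2}$ maps $H^1$ to $L^2$ by Sobolev's inequality. The identity $\psi=-(-\Delta-z)^{-1}V\psi$ then shows that the left side is at least $1$. By truncation, it is enough to prove \eqref{BS} for bounded $W$ of compact support.

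Call $\Gamma$ an \emph{$s$-kernel} if it is supported in $\{|x|\le2s\}$ and
\begin{align*}
|\Gamma(x)|\le s^{-\frac{d-1}2},\qquad|\widehat\Gamma(\xi)|\le s\,(1+s||\xi|-1|)^{-d-1}.
\end{align*}
We also write $\Gamma$ for the operator of convolution with $\Gamma$.

\begin{lemma}[Dyadic decomposition]\label{lem dyadic}
Suppose that for all $K\ge1$, with $R=2^K$, and all $2^k$-kernels $\Gamma_k$,
\begin{align}\label{dyadic}
\Big\|\sum_{k=1}^KW^{\frac12}\Gamma_kW^{\frac12}\Big\|\lesssim[W]_{q,R}^{1-\theta}\,\sup_y\|W\|_{L^q(B(y,R))}^\theta.
\end{align}
Then \eqref{BS} holds.
\end{lemma}

\begin{proof}
The inequality \eqref{BS} is invariant under $(W,z)\mapsto(\lambda^2W(\lambda\,\cdot),\lambda^2z)$, so we may assume $\max(|\re\sqrt z|,E)=1$. Choose $K\ge1$ with $R=2^K\approx1/E$. Then $|z|\approx1$ and $\cT_q(W,z)\approx[W]_{q,R}^q$. Let $G$ be the convolution kernel of the resolvent. By the standard estimates for Hankel functions, $|G(x)|\lesssim|x|^{d/q-d}$ for $|x|\le2$ (here we use $q\ge d/2$ and $q>1$), and
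\begin{align*}
G(x)=\e^{\I\sqrt z|x|}a(|x|),\qquad|a^{(m)}(r)|\lesssim_mr^{-\frac{d-1}2-m}\quad(r\ge1).
\end{align*}
Use a smooth radial partition of unity to write $G=\sum_{k\ge0}G_k$, with $G_0$ supported in $|x|\le2$ and $G_k$ in $2^{k-1}\le|x|\le2^{k+1}$. The H\"older and Hardy--Littlewood--Sobolev inequalities, applied on unit cubes, give $\|W^{1/2}G_0W^{1/2}\|\lesssim[W]_{q,1}$. This is at most a constant times the right side of \eqref{dyadic}.

Let $s=2^k$ with $k\ge1$. We claim that $\e^{sE/4}G_k$ is a bounded multiple of an $s$-kernel. If $E=1$, this is clear from the exponential decay of $G_k$ and its derivatives. Otherwise $\e^{sE/4}G_k=\e^{\pm\I|x|}b(|x|)$ with $|b^{(m)}|\lesssim_ms^{-(d-1)/2-m}$, and only the Fourier bound needs proof. For $|\xi|\notin[1/2,2]$ the phase $\pm|x|-x\cdot\xi$ has gradient $\gtrsim1+|\xi|$, and we integrate by parts in $x$. For $|\xi|\in[1/2,2]$ we use polar coordinates. The Fourier transform of surface measure has the form $\sum_\pm\e^{\pm\I|x|}c_\pm(|x|)$, with symbols $c_\pm$ of order $-(d-1)/2$, and we integrate by parts in the radial variable. This proves the claim.

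Now \eqref{dyadic} handles the sum over $1\le k\le K$. For $k>K$ we apply \eqref{dyadic} at scale $2^k$, with only one nonzero kernel. By covering, this gives the right side of \eqref{dyadic} times $O(\e^{-2^kE/4}(2^k/R)^d)$, which is summable in $k$.
\end{proof}

Let $A_s=\{\xi:||\xi|-1|\le1/s\}$. We denote by $\cN_s(W)$ the least constant such that
\begin{align*}
t\int W|f|^2\le\cN_s(W)\|f\|_2^2\quad\text{whenever }1\le t\le s\text{ and }\operatorname{supp}\widehat f\subset A_t.
\end{align*}
It is monotone, subadditive and translation invariant in $W$. The Stein--Tomas theorem gives
\begin{align}\label{ST}
\|f\|_{p_c}^2\lesssim t^{-1}\|f\|_2^2\qquad(\operatorname{supp}\widehat f\subset A_t),
\end{align}
and therefore
\begin{align}\label{easy}
\cN_s(W)\lesssim\min(\|W\|_{q_c},\,s\|W\|_\infty).
\end{align}

\begin{lemma}[One kernel]\label{lem one}
If $\Gamma$ is an $s$-kernel and $s$ is a power of $2$, then
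\begin{align}
\|W_1^{\frac12}\Gamma W_2^{\frac12}\|&\lesssim\cN_s(W_1)^{\frac12}\cN_s(W_2)^{\frac12},\label{one a}\\
\|W_1^{\frac12}\Gamma W_2^{\frac12}\|&\le s^{-\frac{d-1}2}\prod_{i=1,2}\sup_y\|W_i\|_{L^1(B(y,2s))}^{\frac12}.\label{one b}
\end{align}
\end{lemma}

\begin{proof}
The second bound is Schur's test. For the first, it suffices by Cauchy--Schwarz to show that $\|W^{1/2}|\widehat\Gamma|(D)W^{1/2}\|\lesssim\cN_s(W)$. Summing over powers $t$ of $2$, we have
\begin{align*}
|\widehat\Gamma(\xi)|\lesssim\sum_{1\le t\le s}(t/s)^{d}\,t\one_{A_t}(\xi)+(1+|\xi|)^{-d-1}.
\end{align*}
The sum contributes $O(\cN_s(W))$. The last term contributes $O([W]_{1,1})$ by Sobolev embedding. Testing on a bump function shows that $[W]_{1,1}\lesssim\cN_1(W)$.
\end{proof}

We now recall \cite[Theorem 1.2]{CIW}. Let $\Sigma\subset\R^d$ be a compact, strictly convex $C^2$ patch with nonvanishing Gaussian curvature and surface measure $\sigma$. For every $\eps>0$ and $s\ge1$,
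\begin{align*}
\int_{B(0,s)}|\widehat{g\rd\sigma}|^2W\le C_{\Sigma,\eps}\,s^\eps\sup_T\|W\|_{L^{q_c}(T)}\|g\|_{L^2(\Sigma)}^2,
\end{align*}
where $T$ runs over the $s$-tubes whose direction is normal to $\Sigma$ at some point. We use this only for the unit sphere and for one fixed piece of the paraboloid, in the following form. If $\widehat f$ is supported within $O(1/s)$ of $\Sigma$, then
\begin{align}\label{CIW}
s\int_{\R^d}W|f|^2\lesssim s^\eps\sup_T\|W\|_{L^{q_c}(T)}\|f\|_2^2,
\end{align}
with normals taken on a fixed enlargement of $\Sigma$.

To deduce \eqref{CIW}, cover $\R^d$ by balls $B$ of radius $s$. Choose functions $\phi_B$ with $|\phi_B|\ge1$ on $B$, with $\sum_B|\phi_B|^2\lesssim1$, and with Fourier support in $B(0,1/s)$. Slice the Fourier support of $\phi_Bf$ into translates of $\Sigma$, apply the cited estimate on $B$ to each slice, and use Cauchy--Schwarz and Plancherel. Then sum over $B$. The sphere is first cut into finitely many graphs, and for bounded $s$ one simply uses Sobolev embedding. In particular,
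\begin{align}\label{CIW sphere}
\cN_s(W)\lesssim s^\eps[W]_{q_c,s}.
\end{align}

The next lemma is a version of \cite[Lemma 1.4]{CIW} in which the loss depends only on the rescaled size $s/r^2$.

\begin{lemma}[Small caps]\label{lem cap}
Let $s^{1/4}\le r\le s^{1/2}$ and $\omega\in S^{d-1}$. Put $S=T_{r^2}(0,\omega)$ and $W_S(x)=|S|^{-1}\int_{x+S}W$. If $\widehat f$ is supported in $\{\xi\in A_s:|\xi-\omega|\lesssim1/r\}$, then
\begin{align*}
s\int W|f|^2\lesssim(s/r^2)^\eps\sup_T\|W_S\|_{L^{q_c}(T)}\|f\|_2^2,
\end{align*}
where $T$ runs over the $s$-tubes with direction within $O(1/r)$ of $\omega$. The supremum is at most $[W]_{q_c,s}$.
\end{lemma}

\begin{proof}
The last assertion is Minkowski's inequality. Let $\omega=e_d$. Since $r^{-4}\le s^{-1}\le r^{-2}$, on the support of $\widehat f$ we have
\begin{align*}
|\xi'|\lesssim r^{-1},\qquad\xi_d=1-\tfrac12|\xi'|^2+O(s^{-1})=1+O(r^{-2}).
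\end{align*}
Hence $f=f*\chi$ for a function $\chi$ with $|\chi|\le\sum_vc_v|S|^{-1}\one_{S+v}$, where $v$ runs over a lattice and $\sum c_v\lesssim1$. Then $|f|^2\lesssim|f|^2*|\chi|$. Translations do not change the Fourier support, so it suffices to estimate $\int W_S|f|^2$.

The function $\e^{-\I r^2y_d}f(ry',r^2y_d)$ has Fourier support within $O(r^2/s)$ of the paraboloid $\eta_d=-|\eta'|^2/2$, $|\eta'|\lesssim1$. Apply \eqref{CIW} to it at scale $s/r^2$, with the weight $W_S(ry',r^2y_d)$. The map $y\mapsto(ry',r^2y_d)$ sends an $s/r^2$-tube with direction $(\eta',1)$ into a union of $O(1)$ $s$-tubes with direction $(\eta'/r,1)$. Its Jacobian is $r^{d+1}=r^{2q_c}$. So the norm of the weight acquires the factor $r^{-2}$, which turns $s/r^2$ on the left of \eqref{CIW} into $s$.
\end{proof}

The main step is to replace the loss $s^\eps$ in \eqref{CIW sphere} by a small power of the number of points in a tube. For $X\subset\Z^d$, let $\chi_X$ be the indicator function of $X+[0,1)^d$.

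\begin{lemma}[Sparse sets]\label{lem sparse}
Let $X\subset\Z^d$ be finite and $M\ge1$. If every $s$-tube contains at most $M$ points of $X$, then
\begin{align*}
\cN_s(\chi_X)\lesssim M^{\frac1{q_c}+\eps}.
\end{align*}
\end{lemma}

\begin{proof}
The hypothesis persists when $s$ is decreased, so it is enough to bound $s\int\chi_X|f|^2$ for $\widehat f$ supported in $A_s$. Fix an integer $J\ge1/\eps$, and let $H$ be the least power of $2$ with $H\ge10dM^2$. If $s\le(2H^J)^4$, the claim follows from \eqref{CIW sphere} with $\eps/(8J)$ in place of $\eps$. Otherwise let $r_0$ be the power of $2$ in $(s^{1/2}/2,s^{1/2}]$, and put $r_i=r_0H^{-i}$. Then $r_i\ge s^{1/4}$ for $i\le J$.

\emph{Step 1: choice of a scale.} For $x\in X$ let $n_i(x)=\#(X\cap B(x,r_i))$. Since $1\le n_J(x)\le\dots\le n_0(x)\le M$, there is $i\in\{1,\dots,J\}$ with
\begin{align}\label{gap}
n_{i-1}(x)\le M^\eps n_i(x).
\end{align}
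By subadditivity, we may fix $i$ and estimate $s\int\chi_Y|f|^2$, where $Y$ is the set of $x\in X$ that satisfy \eqref{gap}. Put $r=r_i$, and let $\mathcal Q$ be the set of half-open dyadic cubes of side $r$ that meet $Y$. For $Q\in\mathcal Q$ let $m_Q=\#(Y\cap Q)$, and choose $x_Q\in Y\cap Q$. We claim that
\begin{align}\label{few}
\#\{Q\in\mathcal Q:x_Q\in B\}\lesssim M^\eps\quad\text{for every ball $B$ of radius }Hr/4.
\end{align}
Indeed, if $x_Q\in B$, then $B(x_Q,r)\subset2B\subset B(x_Q,Hr)$. By \eqref{gap}, the ball $B(x_Q,r)$ contains at least $M^{-\eps}\#(X\cap2B)$ points of $X\cap2B$. These balls have bounded overlap, and \eqref{few} follows.

\emph{Step 2: most directions are good.} Choose a maximal $1/r$-separated set $\{\omega_\tau\}\subset S^{d-1}$. Split $f=\sum_\tau f_\tau$ orthogonally, according to which $\omega_\tau$ is nearest to $\xi/|\xi|$. Let $S_\tau=T_{r^2}(0,\omega_\tau)$ and $S_\tau^*=(2+2\sqrt d)S_\tau$. Every cube of side $r$ that meets $x+S_\tau$ lies in $x+\frac12S_\tau^*$. Call $\tau$ \emph{bad for $Q$} if there is $Q'\in\mathcal Q$ with
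\begin{align*}
x_{Q'}-x_Q\in S_\tau^*,\qquad D:=|x_{Q'}-x_Q|>Hr/4,
\end{align*}
and \emph{good for $Q$} otherwise.

For such a $Q'$ we have $D\lesssim r^2$, and also $D\le s$, because $r^2\le s/H^2$. Moreover $\omega_\tau$ lies within angle $O(r/D)$ of $\pm(x_{Q'}-x_Q)$. Since $r\le s^{1/2}/H$, the proportion of indices $\tau$ that a given $Q'$ makes bad is
\begin{align*}
\lesssim(r/D)^{d-1}\lesssim H^{-1}\min(1,s^{\frac12}/D)^{d-1}\lesssim H^{-1}\int_{S^{d-1}}\one_{T_s(x_Q,\omega)}(x_{Q'})\rd\omega.
\end{align*}
We sum over $Q'$ and use the hypothesis on $X$. The proportion of $\tau$ that are bad for $Q$ is thus $O(M/H)=O(1/M)$.

\emph{Step 3: an estimate on each cube.} Fix a Schwartz function $\phi$ with Fourier support in $B(0,1)$ and $|\phi|\ge1$ on $[0,1]^d$. Let $\phi_Q$ be its translate and dilate adapted to $Q$. The functions $\phi_Qf_\tau$ have boundedly overlapping Fourier supports, which lie in $A_{r/2}$ and have measure $O(r^{-d})$. Write $f=f^g+f^b$, the sums over the $\tau$ that are good and bad for $Q$. By H\"older's inequality and \eqref{ST},
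\begin{align*}
\int_Q\chi_Y|f^g|^2\le m_Q^{1/q_c}\|\phi_Qf^g\|_{p_c}^2\lesssim r^{-1}m_Q^{1/q_c}\sum_{\tau\text{ good}}\|\phi_Qf_\tau\|_2^2.
\end{align*}
By Step 2, the Fourier support of $\phi_Qf^b$ has measure $O(1/(Mr))$. Hence
\begin{align*}
\int_Q\chi_Y|f^b|^2\le m_Q\|\phi_Qf^b\|_\infty^2\lesssim r^{-1}\frac{m_Q}M\sum_{\tau\text{ bad}}\|\phi_Qf_\tau\|_2^2.
\end{align*}
Put $c_{Q,\tau}=m_Q^{1/q_c}$ if $\tau$ is good for $Q$, and $c_{Q,\tau}=m_Q/M$ otherwise. Let $W^\tau=r^{-1}\sum_Qc_{Q,\tau}\one_Q$. Summing over $Q$ and using the decay of $\phi$, we obtain
\begin{align}\label{local}
\int\chi_Y|f|^2\lesssim\sum_{v\in\Z^d}(1+|v|)^{-d-1}\sum_\tau\int W^\tau(x)|f_\tau(x+rv)|^2\rd x.
\end{align}

\emph{Step 4: an estimate on each cap.} Since $|S_\tau|\approx r^{d+1}$,
\begin{align*}
(W^\tau)_{S_\tau}(x)\lesssim r^{-2}\sum_{Q\cap(x+S_\tau)\ne\emptyset}c_{Q,\tau}.
\end{align*}
The masses $m_Q$ in this sum add up to at most $n(x):=\#(X\cap(x+S_\tau^*))$, and $n(x)\lesssim M$. If $\tau$ is good for one of these cubes, then the sum has only $O(M^\eps)$ terms, by the definition of good and \eqref{few}. So the good terms contribute $O(M^\eps n(x)^{1/q_c})$. The bad terms contribute at most $n(x)/M\lesssim n(x)^{1/q_c}$.

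Let $T$ be an $s$-tube with direction within $O(1/r)$ of $\omega_\tau$. Then $S_\tau^*$ extends $O(r^2)$ along the axis of $T$ and $O(r)$ across it. Hence $T+S_\tau^*$ is covered by $O(1)$ $s$-tubes, and
\begin{align*}
\int_T(W^\tau)_{S_\tau}^{q_c}\lesssim M^{\eps q_c}r^{-d-1}\int_Tn(x)\rd x\lesssim M^{\eps q_c}\,\#(X\cap(T+S_\tau^*))\lesssim M^{1+\eps q_c}.
\end{align*}
Finally, $s/r^2\lesssim M^{4J}$. We apply Lemma \ref{lem cap}, with $\eps/(4J)$ in place of $\eps$, to each term of \eqref{local}. This gives $s\int\chi_Y|f|^2\lesssim M^{1/q_c+2\eps}\|f\|_2^2$, and $\eps$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop lossless}
If $1\le q<q_c$, then $\cN_s(W)\lesssim[W]_{q,s}$, uniformly in $s\ge1$.
\end{proposition}

\begin{proof}
Assume $[W]_{q,s}=1$, and let $w(n)=\int_{n+[0,1)^d}W$ for $n\in\Z^d$. Then $\sum_{n\in T}w(n)^q\lesssim1$ for every $s$-tube $T$. If $\widehat f$ is supported in $\{|\xi|\le2\}$, then
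\begin{align*}
\sup_{n+[0,1)^d}|f|^2\lesssim\sum_{v\in\Z^d}(1+|v|)^{-d-1}\int_{n+v+[0,1)^d}|f|^2.
\end{align*}
By translation invariance, $\cN_s(W)\lesssim\sum_j2^{-j}\cN_s(\chi_{X_j})$, where $X_j=\{n:2^{-j-1}<w(n)\le2^{-j}\}$. The set $X_j$ is empty for $j\le-C$, and it has $O(2^{jq})$ points in each $s$-tube. Lemma \ref{lem sparse} bounds the sum by a constant times $\sum_{j>-C}2^{-j+jq(1/q_c+\eps)}$. This converges for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sub}]
We verify \eqref{dyadic} with $\theta=0$. Assume $[W]_{q,R}=1$, and fix $q_1\in(q,q_c)$. For $1\le k\le K$ let
\begin{align*}
\gamma_k=\max(2^{-k},2^k/R)^{\frac{d-1}2},\qquad h=\gamma_k^{1/q}\le1.
\end{align*}
Split $W^{1/2}=W_+^{1/2}+W_-^{1/2}$, where $W_+=W\one_{\{W>h\}}$. A ball of radius $2^{k+1}$ is covered by $O(\max(1,2^{2k}/R)^{(d-1)/2})$ $R$-tubes. So \eqref{one b} gives
\begin{align*}
\|W_+^{\frac12}\Gamma_kW_+^{\frac12}\|\lesssim\gamma_k[W_+]_{1,R}\le\gamma_kh^{1-q}=h.
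\end{align*}
By Proposition \ref{prop lossless}, $\cN_R(W_+)\lesssim1$ and $\cN_R(W_-)\lesssim[W_-]_{q_1,R}\le h^{1-q/q_1}$. By \eqref{one a}, the other three terms have norm $O(h^{(1-q/q_1)/2})$. Thus $\|W^{1/2}\Gamma_kW^{1/2}\|\lesssim\gamma_k^c$ for some $c>0$. The sum $\sum_{k=1}^K\gamma_k^c$ is bounded independently of $K$.
\end{proof}

\section{Proof of Theorem \ref{thm end}}

We need Tao's bilinear restriction theorem for elliptic surfaces \cite[Theorem 1.1 and Section 9]{T}, in the rescaled form of \cite{TVV}; see also \cite[Appendix A]{FLS}. Let $U\subset\R^{d-1}$ be a sufficiently small cube centred at $0$, and let
\begin{align*}
\mathcal Eg(x)=\int_U\e^{\I(x'\cdot\eta+x_d\sqrt{1-|\eta|^2})}g(\eta)\rd\eta.
\end{align*}
If $b>(d+2)/d$, and $g_1,g_2$ are supported in subcubes of side $1/\lambda$ at distance $\approx1/\lambda$ from each other, then
\begin{align}\label{Tao}
\|\mathcal Eg_1\,\mathcal Eg_2\|_b\lesssim_b\lambda^{\frac{d+1}b-(d-1)}\|g_1\|_2\|g_2\|_2.
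\end{align}

\begin{lemma}[Small weights]\label{lem small}
Let $L\ge1$ and $\|W\|_{q_c}\le1$. If $W\le L/s$ or $s\le L$, then
\begin{align*}
\cN_s(W)\lesssim L^\eps[W]_{q_c,s}+L^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
Again the hypothesis persists when $s$ is decreased, so we consider only $\widehat f$ supported in $A_s$. Fix $a\in(q_c,(d+2)/2)$, and put $\gamma=1-q_c/a>0$ and $\Lambda=L^{1+1/\gamma}$. If $s\le C\Lambda^2$, with $C$ a large constant, the claim follows from \eqref{CIW sphere}. Otherwise $W\le L/s$, and so $\|W\|_a\le(L/s)^\gamma$. Choose a power $r$ of $2$ with $r^2\le s/\Lambda<4r^2$. Then $s^{1/4}\le r\le s^{1/2}$.

After a finite decomposition and rotations, we may assume that $\xi'\in U$ and $\xi_d>0$ on the support of $\widehat f$, and that the side of $U$ is a power of $2$. For a dyadic subcube $\tau$ of $U$, let $f_\tau$ be the part of $f$ with $\xi'\in\tau$. Write $\tau\sim\tau'$ if the two cubes have the same size and do not touch, but their parents touch or coincide. The Whitney decomposition gives
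\begin{align*}
|f|^2\lesssim\sum_{\lambda\le r}\ \sum_{\substack{\tau\sim\tau'\\ \text{side }1/\lambda}}|f_\tau f_{\tau'}|+\sum_{\text{side }1/r}|f_\tau|^2,
\end{align*}
with $\lambda$ running over powers of $2$. By Lemma \ref{lem cap}, the last sum contributes $O(\Lambda^\eps[W]_{q_c,s}\|f\|_2^2)$ to $s\int W|f|^2$.

For the other terms, we slice $A_s$ into vertical translates of the sphere and apply \eqref{Tao} with $b=a'>(d+2)/d$. This gives
\begin{align*}
s\|f_\tau f_{\tau'}\|_{a'}\lesssim\lambda^{2\gamma}\|f_\tau\|_2\|f_{\tau'}\|_2.
\end{align*}
Each $\tau$ is related to $O(1)$ cubes $\tau'$. By H\"older's inequality, the total contribution of these terms is therefore
\begin{align*}
\lesssim(L/s)^\gamma r^{2\gamma}\|f\|_2^2\le(L/\Lambda)^\gamma\|f\|_2^2=L^{-1}\|f\|_2^2.
\end{align*}
Since $\Lambda$ is a fixed power of $L$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm end}]
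We verify \eqref{dyadic} with $q=q_c$. The kernels are supported in $\{|x|\le2R\}$. Tiling $\R^d$ by cubes of side $R$, we may therefore assume that $W$ is supported in a ball of radius $O(R)$. Normalize $\|W\|_{q_c}=1$, and put $\delta=[W]_{q_c,R}\le1$. We must show that the left side of \eqref{dyadic} is $O(\delta^{1-\theta})$.

Let $W_0=W\one_{\{W>1/2\}}$ and $W_j=W\one_{\{2^{-j-1}<W\le2^{-j}\}}$ for $j\ge1$. Define
\begin{align*}
a_{j,j',k}=\|W_j^{\frac12}\Gamma_kW_{j'}^{\frac12}\|,\qquad u=k-j,\quad v=k-j',\quad m=\max(|u|,|v|).
\end{align*}
For all $j\ge0$ we have $\|W_j\|_1\lesssim2^{j(d-1)/2}$, and $\cN_{2^k}(W_j)\lesssim\min(1,2^{k-j})$ by \eqref{easy}. Lemma \ref{lem one} then gives
\begin{align*}
a_{j,j',k}\lesssim\min\big(2^{u/2},\,2^{v/2},\,2^{-(d-1)(u+v)/4}\big)\le2^{-m/8}.
\end{align*}
For the last inequality, note that either $\min(u,v)\le-m/2$ or $u+v\ge m/2$.

Put $L=\delta^{-8}$, and suppose that $2^m\le L$. Then $W_j\le L/2^k$ if $j\ge1$, and $2^k\le L$ if $j=0$. The same holds for $j'$. So Lemma \ref{lem small} and \eqref{one a} give
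\begin{align*}
a_{j,j',k}\lesssim L^\eps\delta+L^{-1}\lesssim\delta^{1-8\eps}.
\end{align*}
For fixed $j$, the pair $(u,v)$ determines $(j',k)$. Splitting at $2^m=L$, we find
\begin{align*}
\sup_j\sum_{j',k}a_{j,j',k}\lesssim(1+\log L)^2\delta^{1-8\eps}+(1+\log L)L^{-1/8}\lesssim\delta^{1-9\eps}.
\end{align*}
The same bound holds with $j$ and $j'$ interchanged. The $W_j$ live on disjoint sets, so Schur's test for block matrices bounds the left side of \eqref{dyadic} by $O(\delta^{1-9\eps})$. Take $\eps=\theta/9$.
\end{proof}

\section{Consequences of Theorem \ref{thm end}}

\begin{corollary}\label{cor long}
Let $d\ge2$, $q_c\le q<\infty$, $0<\theta\le1$ and $V\in L^q_{\rm loc}(\R^d)$. Then every eigenvalue $z\in\C\setminus[0,\infty)$ of $-\Delta+V$ satisfies
\begin{align}\label{long}
|z|^{\frac12}\dist(z,\R_+)^{q-\frac{d+1}2}\le C_{d,q,\theta}\,\cT_q(V,z)^{1-\theta}\cB_q(V,z)^\theta.
\end{align}
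\end{corollary}

\begin{proof}
We may assume that the right side is finite. Write $\rho=\dist(z,\R_+)$ and $G=(-\Delta-z)^{-1}$. Let $W_+=|V|\one_{\{|V|>\rho/4\}}$ and $N=\|W_+^{1/2}GW_+^{1/2}\|$. Since $\R_+$ is convex, there is $\alpha\in\R$ with $\re(\e^{-\I\alpha}(t-z))\ge\rho$ for all $t\ge0$. Hence $\rho\,G^*G\le\re(\e^{\I\alpha}G)$. As $G$ is normal,
\begin{align*}
\|W_+^{\frac12}G\|^2=\|GW_+^{\frac12}\|^2\le N/\rho.
\end{align*}
Together with $\|G\|\le1/\rho$, this yields
\begin{align*}
1\le\||V|^{\frac12}G|V|^{\frac12}\|\le N+N^{\frac12}+\tfrac14.
\end{align*}
So $N\ge1/4$. Now apply \eqref{BS} to $W_+$ with the exponent $q_c$, and use $W_+^{q_c}\le(\rho/4)^{q_c-q}|V|^q$.
\end{proof}

\begin{remark}
Replacing both $\cT_q$ and $\cB_q$ in \eqref{long} by $\|V\|_q^q$ gives the long-range bound of Frank \cite{F3}. Unlike that bound, \eqref{long} does not require $V$ to decay.
\end{remark}

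\section{Examples}

We begin with a weighted form of the construction in \cite[Section 2]{BC}.

\begin{lemma}\label{lem BC}
Let $\im z>0$ and $\mu(\xi)=\im(|\xi|^2-z)^{-1}$. Let $W\ne0$ be bounded and compactly supported, and put $\kappa=\|W^{1/2}\mu(D)W^{1/2}\|$. Then there is a potential $V$ with $|V|\le W/\kappa$ such that $z$ is an eigenvalue of $-\Delta+V$.
\end{lemma}

\begin{proof}
The operator $W^{1/2}\mu(D)W^{1/2}$ is compact, nonnegative and nonzero, and it commutes with complex conjugation. So it has a real eigenfunction $\varphi$ with eigenvalue $\kappa$. Then $\psi=(-\Delta-z)^{-1}W^{1/2}\varphi$ belongs to $H^2$ and satisfies $W^{1/2}\im\psi=\kappa\varphi$. In particular $\psi\ne0$, and $(-\Delta-z)\psi=\kappa^{-1}W\im\psi$. Set $V=-\kappa^{-1}W(\im\psi)/\psi$ where $\psi\ne0$, and $V=0$ elsewhere.
\end{proof}

\begin{example}\label{ex periodic}
Let $q_c\le q<\infty$, $p=2q'$ and $N\ge2$. Consider a periodic solution of the free Schr\"odinger equation,
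\begin{align*}
u(y,t)=\sum_{k\in\Z^{d-1}\cap[-N,N]^{d-1}}a_k\e^{\I(k\cdot y-|k|^2t/2)},\qquad\sum_k|a_k|^2=1.
\end{align*}
Let $\|u\|_p\ge1$ be its $L^p$ norm over $[0,2\pi]^{d-1}\times[0,4\pi]$ with normalized measure. Put $R=N^{2d+4}$ and $z=(1+\I/R)^2$. We claim that $z$ is an eigenvalue for some bounded, compactly supported $V$ with
\begin{align}\label{transfer}
\cT_q(V,z)\lesssim R^{q_c-q}\,\|u\|_p^{-2q}.
\end{align}

\begin{proof}
Put $U(x)=u(x'/R^{1/2},x_d/R)$ and
\begin{align*}
P=[0,2\pi NR^{\frac12}]^{d-1}\times[0,4\pi R],\qquad W=|U|^{p-2}\one_P.
\end{align*}
Choose a Schwartz function $\phi$ with compact Fourier support and $|\phi|\ge1$ on $[0,4\pi]^d$, and let
\begin{align*}
f(x)=\e^{\I x_d}U(x)\,\phi\big(x'/(NR^{\frac12}),x_d/R\big).
\end{align*}
At each point of the support of $\widehat f$ there is a $k$ with $\xi'=R^{-1/2}(k+O(1/N))$ and $\xi_d=1-|k|^2/(2R)+O(1/R)$. Since $N^4\le R$, we get $|\xi|^2=1+O(1/R)$, and hence $\mu(\xi)\gtrsim R$ there. By periodicity, $\|f\|_2^2\lesssim|P|$ and $\int W|f|^2\ge|P|\|u\|_p^p$. Therefore
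\begin{align*}
\kappa=\|W^{\frac12}\mu(D)^{\frac12}\|^2\gtrsim R\|u\|_p^p.
\end{align*}

Next, $W^q=|U|^p\one_P$. Let $T$ be an $R$-tube with direction $\omega$. If $|\omega_d|\ge1/2$, then each slice $T\cap\{x_d=\text{const}\}$ is covered by $O(1)$ periods of $U$ in $x'$. Thus $\int_TW^q\lesssim R^{q_c}\|u\|_p^p$. If $|\omega_d|<1/2$, then $|T\cap P|\lesssim NR^{d/2}$. As $p\le p_c$, we also have $|U|^p\lesssim N^{d+1}$. Thus $\int_TW^q\lesssim N^{d+2}R^{d/2}=R^{q_c}$. In both cases $\int_TW^q\lesssim R^{q_c}\|u\|_p^p$. Lemma \ref{lem BC} now gives \eqref{transfer}, because $p(q-1)=2q$.
\end{proof}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm counter}]
In Example \ref{ex periodic} take $q=q_c$, with $a_k=N^{-(d-1)/2}$ on $\{1,\dots,N\}^{d-1}$ and $a_k=0$ elsewhere. Since $2q_c=p_c(d-1)/2$, it suffices to show that $\|u\|_{p_c}^{p_c}\gtrsim\log N$ for large $N$. We recall the argument from \cite{B}.

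After a linear change of variables, $u=N^{-(d-1)/2}\prod_{i<d}v(y_i,t)$ on $(\R/\Z)^d$, where $v(y,t)=\sum_{k=1}^N\e^{2\pi\I(ky+k^2t)}$. Let $b\le N^{1/2}$ be odd, let $a$ be coprime to $b$, and let $m\in\Z$. The Gauss sum $\sum_{k=1}^b\e^{2\pi\I(mk+ak^2)/b}$ has modulus $b^{1/2}$. If $|y-m/b|\le1/(100N)$ and $|t-a/b|\le1/(100N^2)$, then summation by parts gives
\begin{align*}
|v(y,t)|\ge\tfrac12Nb^{-\frac12}-O(b)\gtrsim Nb^{-\frac12}.
\end{align*}
Hence $|u|^{p_c}\gtrsim(N/b)^{d+1}$ on $\varphi(b)b^{d-1}$ boxes of measure $\approx N^{-d-1}$, where $\varphi$ is Euler's function. All these boxes are disjoint, also for different $b$. We conclude that
\begin{align*}
\|u\|_{p_c}^{p_c}\gtrsim\sum_{b\le N^{1/2},\ b\text{ odd}}\frac{\varphi(b)}{b^2}\gtrsim\log N.\qquad\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem open}
Suppose that \eqref{long} holds with $\theta=0$ for some $q>q_c$. In Example \ref{ex periodic} we have $\dist(z,\R_+)=2/R$, so \eqref{transfer} forces $\|u\|_{2q'}\lesssim1$, uniformly in $N$ and $(a_k)$. As $q$ ranges over $(q_c,\infty)$, these are the lossless Strichartz estimates on $\mathbb T^{d-1}$ for $2<p<p_c$, conjectured by Bourgain \cite{B}. For $d=2$ they were recently proved in \cite{DFGGL}; see also the decoupling inequality in \cite{Du}. To our knowledge they remain open for $d\ge3$. We have not been able to prove or disprove \eqref{long} with $\theta=0$ and $q>q_c$ in any dimension.
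\end{remark}

\begin{example}\label{ex Knapp}
For large $R$, B\"ogli and Cuenin \cite{BC} construct a potential with $|V|\lesssim R^{-1}\one_T$, where $T$ is an $R$-tube, and with eigenvalue $z=1+\I/R$. For it, $\cB_{q_c}\lesssim1$, and $\int_S|V|^{q_c}\lesssim|S|/|T|$ for every measurable set $S$. Hence, for $\theta<1$, the tubes in Theorem \ref{thm end} cannot be replaced by any family of sets of volume $o(|T|)$.
\end{example}

\begin{example}\label{ex lattice}
Let $\ell$ be large and $|V|\le\ell^{-1}\sum_{n\in\Z^d}\one_{B(\ell n,1)}$. Suppose that $z\notin[0,\infty)$ is an eigenvalue with $|z|\approx1$, and put $R=1/E$. Counting the balls that meet a tube, we get from Theorem \ref{thm sub} that
\begin{align*}
1\lesssim\ell^{-q}(1+R/\ell)(1+R^{\frac12}/\ell)^{d-1}.
\end{align*}
Since $q>1$, this is impossible for $R\le\ell^2$. Hence $R^{q_c}\gtrsim\ell^{q+d}$. Taking $q$ close to $q_c$ gives
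\begin{align*}
\im\sqrt z\lesssim\ell^{-\frac{3d+1}{d+1}+\eps}.
\end{align*}
The same count in \eqref{Cuenin} yields only $\im\sqrt z\lesssim\ell^{-\frac{3d+1}{2d}}$. For $d=3$, the exponent improves from $5/3$ to $5/2-\eps$.
\end{example}

\end{document}
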